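# Pfaffian Ground State of the Hofstadter-Bose-Hubbard Model in the Two-Dimensional Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evidence for the non-Abelian Pfaffian in the Hofstadter-Bose-Hubbard model has come from thin cylinders and small clusters. Here we prove that it governs the ground state of an infinite two-dimensional lattice at small flux. We take nearest-neighbor hopping, filling $\nu=1$, at most two bosons per site and sufficiently weak on-site repulsion. The one-, two- and three-particle correlations then converge to those of the Pfaffian when the flux tends to zero after the thermodynamic limit, and charge-density-wave order disappears. An explicit two-species model gives the same state with only two-body on-site repulsion and no occupation constraint. The proofs rest on a rigidity theorem: the Pfaffian has a rapidly clustering thermodynamic limit, and this is the only homogeneous state at $\nu=1$ with zero three-body contact energy.

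*Introduction.—* The Moore-Read Pfaffian [1] is the densest zero mode of the three-body contact interaction in the lowest Landau level (LLL) [2,3]. Palm *et al.* [4] found numerical signatures of it in the Hofstadter-Bose-Hubbard (HBH) model, at flux $\alpha=1/6$ on cylinders four and five sites around. They compared the model with two-body repulsion, a reference model with at most two bosons per site, and the continuum Pfaffian. Their ground states carry a charge density wave (CDW), which they attributed to the small circumference. Later work includes a few-atom experiment [5] and numerical comparisons with exact lattice parent Hamiltonians [6]. Such parents use the long-range hopping of Kapit and Mueller [7].

Rigorous progress has been made in the continuum. Seidel and Tang [8] proved a uniform gap for the three-body Hamiltonian and raised screening as a further question. Thermodynamic limits and clustering of Laughlin states are known on thin cylinders [9]. For the fermionic Laughlin state, Ref. [10] proves local bounds on zero modes and stability under weak scalar potentials.

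A gap alone does not identify the ground state of a large lattice. Nearest-neighbor hopping differs from the parent Hamiltonian by an extensive amount, so one must exclude every competing state with the same density and energy density. Here we exclude them, and thereby determine the lattice ground-state correlations in two dimensions.

*Model.—* On an $L_x\times L_y$ square lattice with unit spacing, let

$$
\mathcal H=T+\frac U2\sum_x n_x(n_x-1),\qquad
T=-t\sum_{\langle x,y\rangle}\big(e^{iA_{xy}}a_x^\dagger a_y+\mathrm{H.c.}\big). \tag{1}
$$

The flux per plaquette is $\alpha$, with $1/\alpha$ an integer, and the magnetic length is $\ell_B=(2\pi\alpha)^{-1/2}$. The boundary may be open, cylindrical or toroidal. As in the reference model of Ref. [4], we first impose $n_x\le2$. Strong three-body loss is one proposed way to produce this constraint [11].

A *thermodynamic ground state* $\langle\cdot\rangle_\alpha$ is any limit point of translation-averaged ground states as $L_x,L_y\to\infty$ at fixed $\alpha$, with $N/(\alpha L_xL_y)\to1$.

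*Rigidity of the Pfaffian.—* Let $b_r$ annihilate a boson in the normalized LLL coherent state at $r$, with $r$ measured in units of $\ell_B$. All states are taken invariant under global phase rotations. A state $\omega$ on the infinite plane is *homogeneous* if it is invariant under magnetic translations. Its filling is $\nu=\omega(b_r^\dagger b_r)$. It has *zero energy* if $\omega(b_r^{\dagger3}b_r^3)=0$ for all $r$.

**Theorem 1.**

(a) The correlation functions of the $N$-boson Pfaffian on the sphere converge as $N\to\infty$ to those of a homogeneous state $\omega_{\rm Pf}$. For observables on finitely many orbitals the error is $O(1/N)$.

(b) In $\omega_{\rm Pf}$, connected correlations of number-conserving local observables decay faster than any power of the distance. Moreover $\kappa:=\omega_{\rm Pf}(b_0^{\dagger2}b_0^2)>0$.

(c) Every homogeneous zero-energy state has $\nu\le1$. The only one with $\nu=1$ is $\omega_{\rm Pf}$.

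The proof removes orbitals from one pole of a sphere while controlling observables at the other. This idea is taken from the Laughlin analysis of Ref. [10]. For the Pfaffian, a half-flux quasihole can sit at the pole, and no gap is available for that boundary condition. We use a removal operation that does not need one, and finish with an angular-momentum argument.

*Two- and three-particle correlations.—* Rigidity turns an estimate of the energy density into a statement about correlations.

**Theorem 2.** Impose $n_x\le2$ and let $\alpha\to0$ with $0\le U=o(\alpha^2t)$. Choose any thermodynamic ground states. If $k\le3$, $x_l/\ell_B\to r_l$ and $y_l/\ell_B\to r_l'$, then in a common gauge

$$
\alpha^{-k}\big\langle a^\dagger_{x_1}\cdots a^\dagger_{x_k}a_{y_k}\cdots a_{y_1}\big\rangle_\alpha
\longrightarrow
\omega_{\rm Pf}\big(b^\dagger_{r_1}\cdots b^\dagger_{r_k}b_{r_k'}\cdots b_{r_1'}\big). \tag{2}
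$$

In particular, the functions $g^{(2)}(r)$ and $g^{(3)}(r)$ studied in Ref. [4] converge to the continuum curves, uniformly for bounded $r/\ell_B$. The state is paired: $g^{(2)}(0)\to\kappa>0$, while the limiting $g^{(3)}(r)$ vanishes at $r=0$.

*Absence of a CDW.—* Let $D$ be a disk of radius $R\ell_B$. The Bragg weight of the density at any nonzero wave vector $G$ is at most

$$
\Big\langle\Big||D|^{-1}\sum_{x\in D}e^{iG\cdot x}(n_x-\alpha)\Big|^2\Big\rangle_\alpha
\le\frac{\alpha}{|D|}+\frac{\alpha^2}{|D|^2}\sum_{x,y\in D}\big|g^{(2)}(x-y)-1\big|.
$$

By Theorems 1(b) and 2, the right side is $\alpha^2[O(R^{-2})+o(1)]$. Since $R$ is arbitrary, the CDW amplitude divided by the density tends to zero, uniformly in $G$.

*Two-body repulsion suffices.—* Now drop the constraint. At each site $x$, place one auxiliary atom in a double well formed by $x$ and a side site. Let $m_x\in\{0,1\}$ be its occupation of $x$, and let $\tau_x$ move it between the two wells. Set

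$$
\mathcal H'=T+U\sum_x\Big[\tfrac12n_x(n_x-1)+3n_xm_x+3(1-m_x)-2\tau_x\Big]. \tag{3}
$$

Both interactions are two-body, on-site and repulsive. The last two terms are a one-body offset and tunneling. Related schemes for effective three-body forces appear in Ref. [12].

**Theorem 3.** Let $\alpha\to0$ with $U/t\ge\alpha^{-5}$. In any thermodynamic ground state of (3), a site holds more than two mobile bosons with probability $O(\alpha^9)$. The density correlations of the mobile bosons obey (2) for $k\le2$. They obey it for $k=3$ when these rare sites are counted as empty.

*Conclusions.—* The Pfaffian describes the small-flux ground state of a nearest-neighbor HBH model on the infinite lattice, and two-body on-site repulsion is enough to produce it. The results are asymptotic in $\alpha$. They do not cover the unconstrained single-species model at $\alpha=1/6$, and we do not prove a spectral gap for (1) or (3). All three theorems use the computer-assisted gap of Ref. [8].

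---

# Supplemental Material

## A. Method and conventions

A sphere with flux $q$ has orbitals $e_0,\dots,e_q$, ordered from north to south, with operators $b_j$ and $n_j$. We write $i=q-j$ and identify the northern orbitals with those of the plane. Let $Z_q$ be the space of three-body zero modes of all particle numbers. Put

$$
d=q+2-N,\qquad m=\sum_j(j-q/2)\,n_j .
$$

We use three known results.

**(I)** For all large $q$, the sum of three-body contact projectors has no spectrum in $(0,2/15)$, for any $N$ [8].

**(II)** On $Z_q$ one has $d\ge0$. Equality occurs only for even $q$, and then only in the Pfaffian $\Psi_q$, which is a rotational singlet [3].

**(III)** For small $\alpha$, the lowest Bloch band of $T$ has bottom $\epsilon_0=-4t+2\pi\alpha t+O(\alpha^2t)$ and width smaller than any power of $\alpha$. The rest of the spectrum lies above $-4t+5\pi\alpha t$ [13].

Annihilators preserve $Z_q$. Any product of $2J+3$ annihilators drawn from $J+1$ coherent modes contains a cube, and so vanishes on $Z_q$. Letting the $J+1$ points approach the north pole gives

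$$
n_0+\dots+n_J\le2J+2\quad\text{on }Z_q. \tag{S1}
$$

The same bound holds in planar zero-energy states. Hence polynomials in finitely many northern $b_j,b_j^\dagger$ are bounded on zero modes, and every sequence of zero modes has a subsequence with a *local limit*. A *test observable* is such a polynomial that is Hermitian and commutes with $N$ and $m$.

Give the sphere radius $\sqrt q$, geodesic distance $|x-y|$ and a uniform measure $dx$ of total mass $q$. In the coherent state $k_x$ the orbital index is binomially distributed, with mean $j_x=q-i_x$ and variance at most $2\sigma_x^2$, where

$$
\sigma_x^2=\frac{(1+i_x)(1+j_x)}{1+q}.
$$

The measure $dx$ is uniform in $j_x$ and in longitude.

Call a function *tempered* if it is a constant times a bounded number of bounded powers of factors $\lambda+i$ and $\lambda+j$, with $\lambda\ge1$. Such a function changes by at most a factor $C(1+|i-i_x|/\sigma_x)^C$ between $i_x$ and $i$. It changes by at most a factor $C(1+|x-y|)^C$ between $x$ and $y$. Constants $c,C$ never depend on $q$, $N$ or the parameter $s$ below.

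## B. Changing the flux by one quantum

For $0<s\le\infty$ define the one-body operator

$$
w_s(i)=\int_0^se^{-\tau(1+i)}\,d\tau ,
$$

and let $k_x^s$ be $w_s^{1/2}k_x$, normalized. In this section,

$$
b_x=b(k^s_x),\qquad Q(x)=b_x^3,\qquad H=\int Q(x)^\dagger Q(x)\,dx ,
$$

and $P$ projects onto $Z^s=\ker H$.

The space $Z^s$ is the image of $Z_q$ under the second quantization of $w_s^{-1/2}$. Its dimension in each sector is therefore constant, and (S1) holds on it. As $s\to0$ we recover the round sphere. Since $\binom qj/(1+i)\propto\binom{q+1}j$,

$$
Z^\infty=\{\psi\in Z_{q+1}:\ b_{q+1}\psi=0\}.
$$

The path is generated by $B=\sum_i g(i)n_i$, where $g=\partial_s\log w_s=(1+i)/(e^{s(1+i)}-1)$. Its derivatives in $i$ satisfy

$$
|g'|\le C\,[1+s(1+i)]^{-2},\qquad |g''|\le Cs\,[1+s(1+i)]^{-3}. \tag{S2}
$$

**Lemma 1.** One has $|\langle k_x^s,k_y^s\rangle|\le Ce^{-|x-y|/2}$ and

$$
\|Q(x)\varphi\|\le C\int e^{-|x-y|}\,\|Q(y)\varphi\|\,dy. \tag{S3}
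$$

In particular $b_x^{\dagger3}b_x^3\le CH$. If $|f(i)|\le\theta\,(1+|i-i_x|/\sigma_x)^C$ and $O\ge0$, then

$$
\overline{\langle b(fk^s_x)\varphi,\,O\,b(fk^s_x)\varphi\rangle}\le C\theta^2\sup_y\langle b_y\varphi,Ob_y\varphi\rangle, \tag{S4}
$$

where the bar averages over the longitude of $x$.

*Proof.* The vector $e^{-\tau(1+i)/2}k_x$ equals $e^{-\Phi_x(\tau)/2}k_{x_\tau}$, where $x_\tau$ moves along the meridian and

$$
\Phi_x(\tau)=\int_0^\tau(1+i_{x_{\tau'}})\,d\tau'.
$$

The speed of $x_\tau$ is at most $\sqrt{i_{x_\tau}}$, and $e^{-\tau}i_x\le i_{x_\tau}\le i_x$. Thus

$$
|x-x_\tau|\le\Phi_x/2,\qquad \tau+i_x(1-e^{-\tau})\le\Phi_x\le\tau(1+i_x).
$$

It follows that $u(x):=\langle k_x,w_sk_x\rangle=\int_0^se^{-\Phi_x}d\tau$ and $\int_0^se^{-\Phi_x/2}d\tau$ are both comparable to the tempered function $(1+i_x+1/s)^{-1}$.

Round coherent states have overlap at most $e^{-|x-y|^2/8}$. Hence

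$$
|\langle k_x,w_sk_y\rangle|\le Ce^{-|x-y|/2}\int_0^se^{-(\Phi_x+\Phi_y)/4}\,d\tau ,
$$

and Cauchy-Schwarz gives the overlap bound.

The function $u(x)^{3/2}Q(x)\varphi$ is reproduced by the round kernel of spin $3q/2$. That kernel has Gaussian decay and $u$ is tempered, which gives (S3).

Let $p_x(i)$ be the orbital distribution of $k_x^s$. For complex $\zeta$ with $|\zeta|\le1/\sigma_x$,

$$
e^{\zeta(i-i_x)}k_x^s=z\,k_y^s\quad\text{with }|z|\le C,\ |x-y|\le C. \tag{S5}
$$

This follows from the binomial generating function and the temperedness of $u$. So $p_xf^2\le C\theta^2(p_{x_+}+p_{x_-})$ for two points $x_\pm$. The left side of (S4) equals $\sum_ip_x(i)f(i)^2\langle b_i\varphi,Ob_i\varphi\rangle$, and (S4) follows. ∎

Regard $Q$ as the map $\varphi\mapsto(Q(x)\varphi)_x$ into Fock-valued functions on the sphere. On such functions define $\Delta=H+\mathcal K$, where

$$
\mathcal K(x,y)=[Q(x),Q(y)^\dagger]=9\eta\, b_y^{\dagger2}b_x^2+18\eta^2b_y^\dagger b_x+6\eta^3,\qquad \eta=\langle k^s_x,k^s_y\rangle .
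$$

Because the $Q(x)$ commute, $\Delta Q=QH$. This is the Koszul Laplacian of the constraints. On the range of $Q$ it is the Gram operator used in Ref. [8].

Use $(b_y^\dagger b_y)^2\le\varepsilon\, b_y^{\dagger3}b_y^3+C_\varepsilon$, Lemma 1 and Cauchy-Schwarz. They show that $\mathcal K$ is form bounded by $\varepsilon H+C_\varepsilon$ for every $\varepsilon>0$. This remains true if the kernel is multiplied by any function of modulus at most $e^{|x-y|/4}$. In particular,

$$
\Delta\ge H/2-C. \tag{S6}
$$

**Lemma 2.** There is $\gamma>0$ such that, for large $q$ and all $s$, $H$ has no spectrum in $(0,\gamma)$.

*Proof.* Fix $N$. Let $\lambda(s)$ be the lowest positive eigenvalue, $\varphi$ a unit eigenvector and $\xi=Q\varphi$. The kernel has constant dimension, so $\lambda$ is locally Lipschitz and obeys the Hellmann-Feynman formula almost everywhere. We need only consider $\lambda\le1$. Then $\|\xi\|^2=\lambda$, and (S6) gives $\langle\xi,H\xi\rangle\le C\lambda$. Also

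$$
\dot\lambda=2\,\mathrm{Re}\langle\xi,\dot Q\varphi\rangle,\qquad
\dot Q(x)=\tfrac32\,b\big((g-\langle g\rangle_x)k_x^s\big)\,b_x^2 ,
$$

where $\langle g\rangle_x=\sum_ip_x(i)g(i)$.

For $s\le1$, split $g-\langle g\rangle_x$ into a constant, the linear term $g'(i_x)(i-i_x)$ and the Taylor remainder $f$ at $i_x$. The remainder satisfies the hypothesis of (S4) with

$$
\theta_x=C\sigma_x^2\,s\,[1+s(1+i_x)]^{-3},\qquad\int\theta_x^2\,dx\le C/s .
$$

By (S2), the constant and $\sigma_x|g'(i_x)|$ are $O(s^{-1/2})$. Cauchy's estimate in $\zeta$, with (S5) and (S3), bounds the contribution of the constant and linear terms to $\dot\lambda$ by $Cs^{-1/2}\lambda$.

For the remainder use $b_x^{\dagger2}b_x^2\le C(1+H)$ and (S4) with $O=1+H$. Here

$$
\langle b_y\varphi,(1+H)b_y\varphi\rangle=\langle\varphi,b_y^\dagger b_y\varphi\rangle+\langle\xi,b_y^\dagger b_y\xi\rangle\le C ,
$$

so the remainder contributes at most $Cs^{-1/2}\sqrt\lambda$. Therefore $|\partial_s\sqrt\lambda|\le Cs^{-1/2}$. By (I), $\lambda$ stays bounded below on a fixed interval $[0,s_0]$.

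For $s\ge s_0$, write $\dot Q=\frac12[Q,B]-\frac32\langle g\rangle_xQ$. Since $B\ge0$,

$$
\dot\lambda\ge-\langle\xi,(B+3\sup g)\,\xi\rangle .
$$

When $i_x=i$ one has $p_x(i)\ge c(1+i)^{-1/2}$. Averaging $b_x^\dagger b_x\le C(1+H)$ over longitude therefore gives $n_i\le C(1+i)^{1/2}(1+H)$. Hence

$$
\dot\lambda\ge-C\lambda\sum_i(1+i)^{1/2}g(i).
$$

The sum is integrable over $s\ge s_0$, uniformly in $q$. ∎

Call a tempered function $\theta_A$ an *envelope* of an operator $A$ if $\overline{\|Q(x)A\psi\|^2}\le\theta_A(x)^2$ for every unit $\psi\in Z^s$.

**Lemma 3.** $\ \|PA^\dagger(1-P)A'P\|\le C\int\theta_A\theta_{A'}\,dx$.

*Proof.* By Lemma 2 and $\Delta Q=QH$, we have $1-P=Q^\dagger F(\Delta)Q$ for any function $F$ equal to $1/\lambda$ on $[\gamma,\infty)$. Choose $F(\Delta)=h(R)$, where $R=(\Delta+C)^{-1}$ and $h$ is smooth with compact support.

We apply the Combes-Thomas argument [14]. Let $\phi(x)$ be 1-Lipschitz. Conjugation by $e^{\varepsilon\phi}$ changes $\Delta$ by a form bounded by $C|\varepsilon|(\Delta+C)$. So $\|e^{\varepsilon\phi}Re^{-\varepsilon\phi}\|\le C$ for a fixed small $\varepsilon>0$.

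Let $1_a$ restrict to the $a$th latitude ring of unit width. The exponential series gives

$$
\|1_ae^{i\tau R}1_{a'}\|\le\min\{1,\ Ce^{C|\tau|-\varepsilon|a-a'|}\}.
$$

Fourier transforming $h$ shows that $\|1_aF(\Delta)1_{a'}\|$ decays faster than any power of $|a-a'|$. The envelopes and the ring areas vary at most polynomially between rings. Summing over $a$ and $a'$ proves the claim. ∎

We need three kinds of envelope.

* A fixed northern polynomial $A$ has envelope $C_{A,n}(1+j)^{-n}$ for every $n$. Indeed, each term of $[Q(x),A]$ contains an overlap of $k^s_x$ with a fixed northern orbital. These overlaps decay by (S5), and the other factors are bounded by (S1).
* Likewise, the southern creation operator $b_q^\dagger$ has envelope $C_n(1+i)^{-n}$.
* If $Y=\sum_jy(j)n_j$ and $|y''|\le v$ with $v$ tempered, then $Y$ has envelope $C\sigma^2v$.

For the last statement, note that $Q(x)Y\psi=3b_x^2\,b(yk_x^s)\psi$. This vanishes for affine $y$, because $N$ and $m$ preserve $Z^s$. Subtract the tangent of $y$ at $j_x$ and apply (S4).

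## C. Peeling orbitals from a pole

Let $b=b_q$ act on $Z_q$, and let $E$ project onto its kernel there.

**Lemma 4.** $\ \|(1-E)\psi\|\le C\|b\psi\|$ for $\psi\in Z_q$.

*Proof.* Let $\psi_0$ be the component of $\psi$ with $n_q=0$. Then $\|\psi-\psi_0\|\le\|b\psi\|$.

The constraint modes for flux $q-1$ at $s=\infty$ are the normalized vectors $k_x'=k_x-\langle e_q,k_x\rangle e_q$. Expand $b(k_x')^3\psi$. The term $b(k_x)^3\psi$ vanishes, and every other term contains a factor $b$. Thus

$$
\|b(k_x')^3\psi_0\|\le C|\langle e_q,k_x\rangle|\,\|b\psi\|.
$$

The overlap is Gaussian in the distance from the south pole. The normalization of $k_x'$ is bounded outside a fixed disk around that pole, and inside the disk we use the maximum principle. So $\psi_0$ has energy at most $C\|b\psi\|^2$ at $s=\infty$. Lemma 2 finishes the proof. ∎

Apply Lemma 4 to $\psi$ and to $b\psi$, and use $b^3\psi=0$. This gives

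$$
\|\psi\|\le C\sum_{a=0}^2\|Eb^a\psi\|. \tag{S7}
$$

Let $\mathcal U$ be parallel transport, $\dot\psi=\dot P\psi$, from $Z^\infty=EZ_q$ to $Z^0=Z_{q-1}$. Define

$$
V_a=\mathcal U\,Eb^a\,G^{-1/2},\qquad G=\sum_{a=0}^2(Eb^a)^\dagger Eb^a,\qquad a=0,1,2 .
$$

Then $\sum_aV_a^\dagger V_a=1$, so these operators define a measurement. Outcome $a$ removes one flux quantum and $a$ particles, and lowers $\sum_j jn_j$ by $aq$. We call this a *peeling step*. The definition also makes sense for the finitely many small $q$.

Let $\chi$ decrease smoothly from $1$ on $[0,M]$ to $0$ on $[2M,\infty)$, with $|\chi'|\le C/M$ and $|\chi''|\le C/M^2$. Put $Y=\sum_j\chi(j)n_j$.

**Lemma 5.** As quadratic forms on $Z_q$, for a test observable $A$ and for $q\ge M$,

$$
\sum_aV_a^\dagger AV_a=A+O_A(q^{-2}),\qquad
\sum_aV_a^\dagger\big(Y+a\chi(q)\big)V_a=Y+O(M/q^2). \tag{S8}
$$

*Proof.* Let $X$ be $A$ or $Y-\chi(q)N$. In both cases $X$ commutes with $b$, so

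$$
[PXP,b]=Pb(1-P)XP .
$$

Take the envelopes $\theta_A=C_A(1+j)^{-6}$, $\theta_Y=C\sigma^2M^2(M+j)^{-4}$ and $\theta_{b^\dagger}=C(1+i)^{-6}$. Lemma 3 bounds the commutator by $C_Aq^{-2}$ or $CM/q^2$, respectively.

By Lemma 4, $E$ is an isolated spectral projection of $Pb^\dagger bP$. By (S7), the spectrum of $G$ lies in a fixed compact subset of $(0,\infty)$. Contour integrals therefore give the same commutator bounds for $E$ and $G^{-1/2}$.

Along the transport,

$$
\partial_s\langle X\rangle=-\mathrm{Re}\,\langle(1-P)X\psi,(1-P)B\psi\rangle .
$$

By (S2), the envelope of $B$ integrates over $s$ to at most $C\sigma^2(1+i)^{-2}$. The total change is thus at most $C\int\theta_X\,\sigma^2(1+i)^{-2}dx$. This is $O_A(q^{-2})$ for $A$ and $O(M/q^2)$ for $Y$. ∎

Peeling from any flux, and stopping at a possibly random stage $q'\ge J$, therefore changes $\langle A\rangle$ by at most $C_A/J$.

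Now peel completely. Let $a_j$ be the outcome at stage $j$, with $a_0$ the number of particles left in the last orbital. Let $d(q')$ be the value of $d$ at stage $q'$. Conservation of $\sum_j a_j$ and $\sum_j ja_j$ gives, for every sequence of outcomes,

$$
\sum_{q'=0}^qd(q')=\frac q2+\frac{(q+2)d}2+m. \tag{S9}
$$

Peeling from the north gives values $d^{\rm N}(q')$, which obey (S9) with $m\to-m$. It protects southern observables.

The weights $p(q')=\chi(q')-\chi(q'+1)$ form a probability distribution on $[M,2M]$. Sum the second estimate in (S8) over all stages above $M$; below $M$ one has $Y=N$. Summation by parts then yields

$$
\mathbb E\sum_{q'}p(q')\,d(q')=\sum_j\chi(j)\big(1-\langle n_j\rangle\big)+O(1). \tag{S10}
$$

The error is uniform in $M$, in the initial flux $q\ge2M$ and in the state.

## D. Proof of Theorem 1

**Parts (a) and (b).** For $\Psi_q$, the sum (S9) equals $q/2$. By (II), each of the $q/2$ odd stages contributes at least one. Every even stage therefore has $d=0$, so two peeling steps turn $\Psi_q$ into $\Psi_{q-2}$.

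Lemma 5 now shows that expectations converge with error $O(1/q)$. Rotation invariance on the sphere makes the limit homogeneous and isotropic, with $\nu=1$.

By (II), $E\Psi_q=Eb\Psi_q=0$. Hence (S7) gives $\kappa>0$.

The connected correlation of $A$ with a translated observable $A'_r$ is $\langle A^\dagger\Psi_q,(1-P)A_r'\Psi_q\rangle$. Rotating the northern estimate gives

$$
\|Q(x)A'_r\Psi_q\|\le C_n(1+|x-r|)^{-n}\le C_n'|r|^{-n}(1+j_x)^{n/2}.
$$

Lemma 3, with $\theta_A=C(1+j)^{-n}$, bounds the correlation by $C_n|r|^{-n}$. In particular, $\omega_{\rm Pf}$ is extremal among homogeneous states.

**Part (c).** An *ensemble* will mean a state on $\bigoplus_qZ_q$ that commutes with $q$, $N$ and $m$. We pass to subsequences freely. "With positive probability" means with probability bounded below along the sequence.

*Step 1: reduction to finitely many quasiholes.* Let $\omega$ be homogeneous with zero energy, and let $\bar\omega$ be its average over rotations.

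Apply the loss channel $b_j\mapsto e^{-\varepsilon j}b_j$. It maps coherent modes to multiples of coherent modes, so it preserves zero energy. It also produces a finite mean particle number. The resulting state is a mixture of polynomial zero modes. Each of these is a zero mode on all large spheres, and the orbital normalizations converge to the planar ones. Letting $\varepsilon\to0$, we see that $\bar\omega$ is a local limit of ensembles with $q\to\infty$.

In this limit the right side of (S10) is $(1-\nu)\sum_j\chi(j)+O(1)$, while the left side is nonnegative. Taking $M$ large gives $\nu\le1$.

The states with $\nu=1$ thus form a face of the compact convex set of homogeneous zero-energy states. By the Krein-Milman theorem it suffices to treat extremal $\omega$ with $\nu=1$.

For such $\omega$, stop the peeling at a stage drawn from $p$, and let $M\to\infty$ slowly. We obtain ensembles with $q\to\infty$, local limit $\bar\omega$, and $\mathbb E\,d\le C$.

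*Step 2: good sequences.* For a test observable $A$, let $F_R$ be the average of its translates over a disk of radius $R$. Truncate $F_R$ at a sufficiently high orbital, so that it is again a test observable. By (S1), the truncation errors can be made to vanish as $R\to\infty$.

Extremal invariant states cluster in the mean [15], so $\bar\omega\big((F_R-\omega(A))^2\big)\to0$. Call a sequence of ensembles $\rho_n$ with $q\to\infty$ *good* if, for every $A$,

$$
\lim_{R\to\infty}\limsup_{n\to\infty}\rho_n\big((F_R-\omega(A))^2\big)=0 .
$$

The following properties are immediate from this definition and Lemma 5.

1. Every sequence with local limit $\bar\omega$ is good.
2. Conditioning on an event of positive probability preserves goodness.
3. Peeling preserves goodness if the stopping stage tends to infinity.
4. Take a good sequence and move the north pole to a uniformly random point within distance $r_n$, where $r_n\to\infty$ slowly. Then average over rotations about the new axis. The result has local limit $\bar\omega$.

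By Step 1, some good sequence has constant $d$. Let $d_*$ be the smallest such value.

If $d_*=0$, that sequence consists of Pfaffians, so $\bar\omega=\omega_{\rm Pf}$. Extremality and isotropy of $\omega_{\rm Pf}$ then give $\omega=\omega_{\rm Pf}$. We assume $d_*\ge1$ and derive a contradiction.

Define the integer

$$
\Lambda=\sum_{q'=0}^q\big(d(q')-d_*\big).
$$

By (S9), it is a function of $q$, $N$ and $m$. A peeling step changes it by $-(d-d_*)$. When $d=d_*$,

$$
\Lambda=m-\frac{q(d_*-1)}2,\qquad \sum_{q'}d^{\rm N}(q')=q+d_*-\Lambda. \tag{S11}
$$

*Step 3: no good sequence has $\Lambda\to-\infty$.* If $\Lambda<0$, at least $|\Lambda|/d_*$ stages have $d(q')<d_*$. Stop at the first one. Its index tends to infinity, so we obtain a good sequence with smaller $d$. This contradicts the choice of $d_*$.

*Step 4: tilting the axis.* Let $L_\perp^2=S(S+1)-m^2$, where $S$ is the total angular momentum. Note that $L_\perp^2\ge|m|$. Suppose a good sequence has $m\ge-C$ and $L_\perp^2\ge\varepsilon q$ with positive probability. We claim that the averaging in property 4 lowers $m$ by an amount tending to infinity, with positive probability.

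In a state $|S,m\rangle$, tilt the axis by the angle $\vartheta=r/\sqrt q$, with $r_n/2\le r\le r_n$. The change in $m$ is the observable

$$
\Xi=\cos\vartheta\,L_z+\sin\vartheta\,L_x-m .
$$

Its mean is $-m(1-\cos\vartheta)\le o(1)$. Its second moment $v$ is at least $\frac12\sin^2\vartheta\,L_\perp^2\ge c\varepsilon r^2$.

The matrix elements of $L_x$ entering $\Xi^2|S,m\rangle$ are $O(L_\perp+1)$, so $\langle\Xi^4\rangle\le Cv^2$. Hölder's inequality gives $\langle|\Xi|\rangle\ge c\sqrt v$. The bound on the mean then shows that the negative part of $\Xi$ has expectation at least $c'\sqrt v$. By the Paley-Zygmund inequality, $\Xi\le-c''\sqrt v$ with positive probability. This proves the claim.

*Step 5: some good sequence has $\Lambda$ bounded above.* Consider a sector with $d=d_*$. By (S11), northern peeling always meets $d^{\rm N}=0$ at a stage at least $\Lambda-d_*$. The state there is a Pfaffian. Lemma 5 and part (a) give

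$$
\langle b_q^{\dagger2}b_q^2\rangle\ge\kappa-\frac{C}{\Lambda-d_*}\qquad(\Lambda>d_*).
$$

Choose $K>d_*$ so that the right side is at least $\kappa/2$ whenever $\Lambda>K$. On these sectors, replace the peeling step by the single isometry

$$
\mathcal U\,b^2\,(Pb^{\dagger2}b^2P)^{-1/2}.
$$

It always removes two particles. The proof of Lemma 5 applies to it for test observables.

Put $\Theta=q-2\Lambda$, which equals $qd_*-2m$ when $d=d_*$. There is a good sequence with $d=d_*$ and $\Theta\to\infty$. Indeed, if $m\le q/4$ with positive probability, we condition on that event. Otherwise Step 4 applies, and we use the bound $m\le(q+2)d_*/2$, which follows from (II) and (S9) for northern peeling.

Starting from this sequence, peel with the modified steps until $\Lambda\le K$. A step changes $\Theta$ by $-1+2(d-d_*)$. Every step from $d=d_*$ leads to $d=d_*+1$. Hence $d$ never falls below $d_*$, and $\Theta$ never falls more than one below its initial value.

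Before stopping we have $q=\Theta+2\Lambda>\Theta$. So the process does stop, and it stops at a stage tending to infinity. The resulting sequence is good and has $\Lambda\le K$.

Any good sequence with $\Lambda\le K'$ yields one with $d=d_*$ and constant $\Lambda\le K'$. To see this, peel until $d=d_*$. Each intervening step lowers $\Lambda$, so by Step 3 both the number of steps and the final $\Lambda$ are bounded in probability. Now condition on one value of $\Lambda$.

*Step 6: $\Lambda$ can always be lowered.* Take a good sequence with $d=d_*$ and $\Lambda=k$. By (S11), $m\ge k$. Steps 3 and 4 then force $L_\perp^2/q\to0$ in probability. This has three consequences:

* $d_*=1$, by (S11) and $|m|\le L_\perp^2$.
* The sequence is asymptotically invariant under rotations by angles $O(q^{-1/2})$. Its local limits at both poles are therefore homogeneous.
* Its northern limit is $\bar\omega$, since $\rho_n(A)-\rho_n(F_R)\to0$ for each $R$, up to the truncation error.

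We show that $\langle b_q^{\dagger2}b_q^2\rangle$ does not tend to zero. Suppose it does. The southern limit is then annihilated by $b_r^2$ for all $r$. In its orbitals, $n_0\le1$ and $n_0n_1=0$. Both occupations have mean equal to its filling $\nu'$, so $\nu'<1$. The mirror image of (S10) gives, in the limit,

$$
\mathbb E\sum_{q'}p(q')\,d^{\rm N}(q')\ge(1-\nu')M-C. \tag{S12}
$$

On the other hand, stop the northern peeling at the first stage with $d^{\rm N}=0$, or at stage $M$. Since $\kappa>0$, Lemma 5 shows that a zero at a stage $\ge M$ has limiting probability at most $C/M$. On that event we use $d^{\rm N}(q')\le q'+2$.

On the complementary event, $d^{\rm N}\ge1$ at every stage $\ge M$. Then (S11) gives

$$
\sum_{q'=M}^{2M}d^{\rm N}(q')\le2M+1-k .
$$

Since $p\le C/M$, the left side of (S12) is bounded for all $M\ge|k|$. This contradicts (S12) for large $M$.

We may therefore apply $b_q^2$, normalize, and transport with $\mathcal U$. Goodness is preserved, because $b_q^2$ commutes with northern observables and is bounded on $n_q\le2$. The new sequence has $d=d_*+1$ and $\Lambda=k$. One more peeling step gives $\Lambda=k-1$. The last paragraph of Step 5 restores $d=d_*$ with constant $\Lambda\le k-1$.

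Iterating, we obtain good sequences with arbitrarily negative $\Lambda$, each with local limit $\bar\omega$. A diagonal sequence has local limit $\bar\omega$, hence is good, and has $\Lambda\to-\infty$. This contradicts Step 3. ∎

## E. Proof of Theorem 2

**Lattice modes.** The continuum one-particle space is the product of the cyclotron oscillator and the guiding-center space, which we identify with the LLL. Restriction to lattice sites intertwines $T$ with

$$
T^{\rm c}=-2t\big[\cos(\sqrt{2\pi\alpha}\,X)+\cos(\sqrt{2\pi\alpha}\,X')\big],
$$

where $X,X'$ are the oscillator quadratures.

Expand the cosines. The quartic term couples $|0\rangle$ only to $|0\rangle$ and $|4\rangle$. So there are a unit vector $h=|0\rangle+O(\alpha)|4\rangle$, up to normalization, and a number $\epsilon=-4t+2\pi\alpha t+O(\alpha^2t)$ with

$$
\|(T^{\rm c}-\epsilon)h\|\le C\alpha^3t .
$$

For an LLL vector $v$, let $\mathcal Sv$ be the restriction of $h\otimes v$ to the lattice. Sampling of this kind underlies Ref. [7]. We have $(\mathcal Sv)(x)=\sqrt\alpha\,\langle u_x,v\rangle$, where $u_x$ is the magnetic translate of a unit vector $e_0+O(\alpha)e_4$.

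Poisson summation replaces lattice sums by integrals, with operator-norm error $O(e^{-c/\alpha})$. Hence

$$
\|\mathcal S^\dagger\mathcal S-1\|\le Ce^{-c/\alpha},\qquad\|(T-\epsilon)\mathcal S\|\le C\alpha^3t .
$$

Put $\Pi=\mathcal S\mathcal S^\dagger$. Its kernel obeys $|\Pi(x,y)|\le C\alpha e^{-c\alpha|x-y|^2}$.

Let $\Pi_0$ be the lowest-band projector. By (III), $\|(1-\Pi_0)\mathcal S\|\le C\alpha^2$ and $|\epsilon-\epsilon_0|\le C\alpha^3t$. Up to an exponentially small error, $\Pi$ is a projector with trace $\alpha$ per site. It therefore has rank one in each Bloch fiber, as does $\Pi_0$. We conclude that

$$
\|\Pi-\Pi_0\|\le C\alpha^2,\qquad 0\le\mathcal S^\dagger(T-\epsilon_0)\mathcal S\le C\alpha^5t. \tag{S13}
$$

**Upper bound on the energy.** Send $\omega_{\rm Pf}$ through the loss channel of the contraction $\mathcal S/\|\mathcal S\|$. In normal-ordered expectations, this replaces $a_x$ by $\sqrt\alpha\,b(u_x)/\|\mathcal S\|$. The resulting homogeneous lattice state has density $\alpha-O(e^{-c/\alpha})$. By (S13), its kinetic energy above $\epsilon_0$ is $O(\alpha^6t)$ per site.

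Write $\Omega$ for a vector representing this state. The identity $b_r^3=0$ and (S1) give, for neighboring $x$ and $y$,

$$
\|a_x^2\Omega\|\le C\alpha,\qquad\|a_x^3\Omega\|\le C\alpha^{5/2},\qquad\|a_x^2a_y\Omega\|\le C\alpha^2 .
$$

Now empty every site with $n_x\ge3$. The density changes by $O(\alpha^5)$. Each hopping expectation changes by at most $C\|a_x^3\Omega\|\,\|a_x^2a_y\Omega\|=O(\alpha^{9/2})$. Restore the density to exactly $\alpha$ by mixing in the state $n_x\equiv1$ with weight $O(\alpha^5)$.

For bounded finite-range interactions, thermodynamic ground states minimize the energy density among homogeneous states of the same density. The interaction is nonnegative. Thus the kinetic energy per site above $\epsilon_0$ satisfies

$$
e\le C\alpha^{9/2}t+CU\alpha^2=o(\alpha^4t). \tag{S14}
$$

**Convergence.** From here on we use only homogeneity, the constraint $n_x\le2$, density $\alpha(1+o(1))$ and $e=o(\alpha^4t)$. Let $\Omega$ represent such a state. Define

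$$
\beta_x=a(\mathcal Su_x),\qquad
\sqrt\alpha\,\beta_x=\sum_y\Pi(x,y)a_y,\qquad
c_x=a_x-\sqrt\alpha\,\beta_x .
$$

The band gap in (III) and (S13) give

$$
\|c_x\Omega\|^2\le\frac{Ce}{\alpha t}+C\alpha^5=o(\alpha^3).
$$

The operators $a_x$ and $\sqrt\alpha\beta_x$ commute and preserve the constraint. They are uniformly bounded on constrained states, since $\sum_y|\Pi(x,y)|\le C$. Telescoping therefore gives, for $k\le3$,

$$
\big\|\big(\alpha^{-k/2}a_{x_1}\cdots a_{x_k}-\beta_{x_1}\cdots\beta_{x_k}\big)\Omega\big\|\to0. \tag{S15}
$$

In particular, $\|\beta_x^3\Omega\|\to0$ and $\|\beta_x\Omega\|\to1$.

For any lattice function $f$, we have $\|a(f)\Omega\|\le C\sqrt\alpha\sum_y|f(y)|$. This is bounded for $f=\mathcal Sv$ when $v$ is a finite combination of orbitals. The states restricted to these modes are thus tight, and a subsequence converges to an LLL state $\omega$.

If $x/\ell_B\to r$, the same bound shows that the mode $\beta_x$ converges to $b_r$. So $\omega$ is homogeneous and has zero energy.

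It remains to pass to the limit in the moments. Since $\|\beta_x^3\Omega\|\to0$, the cube of the occupation of each mode $\beta_x$ is uniformly integrable. Equivalently, the sixth power of its amplitude is uniformly integrable in the Husimi distribution. By Hölder's inequality, all joint Husimi moments of order at most six converge. These are the antinormally ordered moments, so the normally ordered ones converge too.

Hence $\omega$ has $\nu=1$, and Theorem 1 gives $\omega=\omega_{\rm Pf}$. Every subsequence has the same limit, and (S15) proves (2). ∎

## F. Proof of Theorem 3

At fixed $n_x=n$, the on-site part of (3) is

$$
U\left[\frac{n(n-1)}2+\begin{pmatrix}3n&-2\\-2&3\end{pmatrix}\right].
$$

With $k=n-1$, its lower eigenvalue is

$$
U(2n-1)+U\Big[\frac{k^2}2+2-\sqrt{\frac{9k^2}4+4}\,\Big].
$$

Since

$$
\Big(\frac{k^2}2+2\Big)^2-\Big(\frac{9k^2}4+4\Big)=\frac{k^2(k^2-1)}4,
$$

the bracket vanishes for $n=0,1,2$ and is positive for $n\ge3$. Subtract the term $U(2n-1)$, which sums to a constant at fixed $N$. Let $P_x$ project onto the three remaining zero-energy states. The on-site energy is then at least $cU(1-P_x)(1+n_x^2)$.

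For $n=0,1,2$, the auxiliary atom is in the states $(2,1)/\sqrt5$, $(1,1)/\sqrt2$ and $(1,2)/\sqrt5$. Both consecutive overlaps equal $3/\sqrt{10}$. So $P_xa_xP_x$ is $3/\sqrt{10}$ times the constrained boson operator. The projected Hamiltonian is exactly (1) with $n_x\le2$, no on-site repulsion, and hopping $9t/10$.

By (S14), the ground-state energy per site of (3), after the subtraction, is at most

$$
\tfrac9{10}\,\epsilon_0\alpha+C\alpha^{9/2}t .
$$

Take a ground state of (3), and let $\delta$ be the site average of $\langle(1-P_x)(1+n_x^2)\rangle$. Apply the on-site channel that maps the three states in $P_x$ to $|0\rangle,|1\rangle,|2\rangle$ and every other state to $|0\rangle$. The image satisfies $n_x\le2$, and its density lies in $[\alpha-C\delta,\alpha]$. Let $e\ge0$ be its kinetic energy per site above $\epsilon_0$.

Each term of $\langle T\rangle$ that leaves the projected space contains a factor $1-P_x$ acting on the state. By Cauchy-Schwarz, these terms contribute at most $Ct\sqrt\delta$ per site. Since $\epsilon_0<0$,

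$$
\tfrac9{10}\,e+cU\delta\le C\alpha^{9/2}t+Ct\sqrt\delta\le C\alpha^{9/2}t+\frac{Ct^2}U+\frac{cU\delta}2 .
$$

For $U\ge\alpha^{-5}t$, this gives $e=O(\alpha^{9/2}t)$ and $\delta=O(\alpha^9)$. The convergence argument of Sec. E therefore applies to the image state.

The channel alters the occupation of a site with probability at most $\delta$. It changes the two-particle density correlations by $O(\sqrt\delta)=o(\alpha^2)$. It changes the three-particle ones by $O(\delta)=o(\alpha^3)$ once sites with $n_x\ge3$ are counted as empty. ∎
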